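\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{table}{section}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\IY}[2]{\llbracket #1:#2\rrbracket}
\newcommand{\Sums}[2]{\Sigma_{\le #1}(#2)}
\newcommand{\Z}{\mathbb{Z}}

\title{\Large A Faster Output-Sensitive Algorithm for Subset Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
Let $S$ be a multiset of positive integers with $n$ distinct values, and suppose that $N$ of the integers up to $u$ are subset sums of $S$. We give a deterministic algorithm that lists these sums in $\Ot(\min\{n^{1/3}N,\,N^{5/4},\,u\})$ time, where $\Ot$ hides factors polynomial in $\log u$. The best previous bound, even with randomization, was $\Ot(\min\{\sqrt{n}\,N,\,N^{4/3},\,u\})$. The improvement comes from a new inequality for sumsets that are cut off at a threshold. It also gives the $k$ lowest terms of a product of two sparse nonnegative polynomials in $\Ot(k^{5/4})$ time. We complement this by showing that the exponent $1/3$ is optimal among the algorithms that compute a truncated sumset by covering it with ordinary sumsets.
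\end{abstract}

\section{Introduction}

In the \emph{all subset sums} problem, the input is a multiset $S$ of positive integers and a bound $u$, and the output is the set of integers up to $u$ that are sums of subsets of $S$. Solving it answers the subset sum problem for every target up to $u$. We write $n$ for the number of distinct values in $S$, $\sigma$ for the sum of $S$, and $N$ for the size of the output. Note that $N\le\min\{u,\sigma\}+1$, and that $N$ can be far smaller.

Bellman's dynamic program \cite{Bellman} takes $\Ot(nN)$ time. Koiliaris and Xu \cite{KX} gave a deterministic algorithm with running time $\Ot(\min\{\sqrt n\,u,u^{4/3},\sigma\})$. Bringmann \cite{Bringmann} reached $\Ot(u)$ time with randomization, and Jin and Wu \cite{JW} found a simpler way to do so. Since the output can have size $u+1$, only logarithmic factors remain to be gained in terms of $u$ alone.

Attention therefore turned to the size of the output. Bringmann and Nakos \cite{BN} asked whether $\Ot(N)$ time is possible, and gave a randomized $\Ot(N^{4/3})$ time algorithm. Bringmann, Fischer and Nakos \cite{BFN25} gave a randomized $\Ot(\sqrt n\,N)$ time algorithm, and posed $\Ot(n^{1/3}N)$ as an open question. Chan \cite{Chan} derandomized all three of the bounds $\Ot(u)$, $\Ot(N^{4/3})$ and $\Ot(\sqrt n\,N)$. Vaughn \cite{Vaughn} simplified the two randomized output-sensitive algorithms and extended the $\sqrt n$ bound to vectors. Table~\ref{tab:results} lists these results.

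\begin{table}[t]
\def\arraystretch{1.3}
\centering
\begin{tabular}{lll}
\hline
\textbf{Result} & \textbf{Time} & \textbf{Comments}\\
\hline\hline
Bellman \cite{Bellman} & $\Ot(nN)$ & deterministic\\
Koiliaris and Xu \cite{KX} & $\Ot(\min\{\sqrt n\,u,\,u^{4/3},\,\sigma\})$ & deterministic\\
Bringmann \cite{Bringmann}, Jin and Wu \cite{JW} & $\Ot(u)$ & randomized\\
Bringmann and Nakos \cite{BN} & $\Ot(N^{4/3})$ & randomized\\
Bringmann, Fischer and Nakos \cite{BFN25} & $\Ot(\sqrt n\,N)$ & randomized\\
Chan \cite{Chan} & $\Ot(\min\{\sqrt n\,N,\,N^{4/3},\,u\})$ & deterministic\\
\hline
\textbf{Theorem~\ref{thm:main}} & $\Ot(\min\{n^{1/3}N,\,N^{5/4},\,u\})$ & deterministic\\
\hline
\end{tabular}
\caption{\small Algorithms for all subset sums up to $u$. The input consists of $n$ distinct values with their multiplicities, its total sum is $\sigma$, and the output has size $N$.}
\label{tab:results}
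\end{table}

A different parameter is the largest element of $S$. Jin and Mao \cite{JM}, and independently Chen, Mao and Zhang \cite{CMZ}, recently showed that a single target can be decided in time almost linear in that element and the input size. Those bounds are incomparable with ours, since the largest element can be exponential in $N$.

\subsection{Truncated sumsets and their applications.}

The output-sensitive algorithms share one bottleneck. Given sets $A,B$ of integers and a bound $u$, they have to compute the \emph{truncated sumset} $C=\{a+b \mid a\in A,\ b\in B,\ a+b\le u\}$, called the prefix-restricted sumset in \cite{BN}. The full sumset can be computed in time near-linear in its size, but it can be quadratically larger than $C$. The same bottleneck arises in top-$k$ convolution and in the unbounded subset sum problem.

The output-sensitive algorithms known for this task cover the pairs $(a,b)$ with $a+b\le u$ by products $A'\times B'$, and compute the full sumset of each product. The \emph{cost} of such a \emph{covering} is the total size of these sumsets. Bringmann and Nakos \cite{BN} constructed coverings of cost $\Ot(\sqrt{|A||B||C|})$ and $\Ot(|C|^{4/3})$. They also proved a lower bound of $\Omega(|C|^{1.047})$ when $A'$ and $B'$ must be contiguous in sorted order, and left open whether general coverings can have near-linear cost.

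\subsection{Our contributions.}

Our main result, Theorem~\ref{thm:main}, is a deterministic algorithm for all subset sums that runs in $\Ot(\min\{n^{1/3}N,N^{5/4},u\})$ time. It lowers the exponents of both output-sensitive bounds, and it answers the question of \cite{BFN25}. When $N$ is close to $u$, it matches Chan's $\Ot(u)$ bound. The algorithm rests on a faster routine for truncated sumsets, Theorem~\ref{thm:trunc}; see Table~\ref{tab:contribution}.

\begin{table}[t]
\def\arraystretch{1.3}
\centering
\begin{tabular}{lcc}
\hline
\textbf{Problem} & \textbf{Previous best} & \textbf{This paper}\\
\hline\hline
all subset sums, in $n$ and $N$ & $\Ot(\sqrt n\,N)$ & $\Ot(n^{1/3}N)$\\
all subset sums, in $N$ & $\Ot(N^{4/3})$ & $\Ot(N^{5/4})$\\
top-$k$ convolution & $\Ot(k^{4/3})$ & $\Ot(k^{5/4})$\\
cost of a covering, upper bound & $\Ot(\min\{\sqrt n\,s,\,s^{4/3}\})$ & $\Ot(\min\{n^{1/3}s,\,s^{5/4}\})$\\
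cost of a general covering, lower bound & $s$ & $n^{1/3-\varepsilon}s$\\
\hline
\end{tabular}
\caption{\small The new bounds. In the last two rows, $s=|C|$ and $n=\min\{|A|,|B|\}$.}
\label{tab:contribution}
\end{table}

The natural goal is $\Ot(N)$ time, and we do not reach it. We do prove that coverings cannot give a near-linear routine for truncated sumsets, and we determine how far they go in terms of $n=\min\{|A|,|B|\}$. By Theorem~\ref{thm:lower}, for every $\varepsilon>0$ there are inputs on which every covering, contiguous or not, costs at least $n^{1/3-\varepsilon}|C|$. This matches our upper bound and settles the question on general coverings from \cite{BN}. It is not a lower bound for arbitrary algorithms, and we do not know whether the exponent $5/4$ is optimal for coverings.

\subsection{Sketch of techniques.}

\paragraph{Sketch of the upper bound.}
The pairs with $a+b\le u$ split into logarithmically many \emph{staircases} of products $A_1\times B_1,\dots,A_L\times B_L$. In a staircase, the sumset of $A_i$ and $B_j$ lies in $C$ whenever $i\le j$. The difficulty is that the $L$ diagonal sumsets may overlap, so that each of them could be almost as large as $C$. Bringmann and Nakos bound them with Ruzsa's triangle inequality.

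We instead form a set $T$ by taking one point from each of $A_1,\dots,A_t$. Adding $T$ to a diagonal sumset multiplies its size by $t$, because the points of $T$ are far apart. On the other hand, adding $T$ to $B_{t+1}\cup\dots\cup B_L$ stays inside $C$. A potential argument over the suffixes of the staircase then shows that all but $|C|/K$ of these elements lie in a subset of their own suffix that $T$ expands by a factor of at most $K$. By a lemma of Petridis \cite{Petridis}, the expansion is still at most $K$ after $A_j$ is added. So, apart from the exceptional elements, each diagonal sumset has size at most $K|C|/t$. Both new exponents come from choosing $K$.

The reduction from subset sums to truncated sumsets is not new. It is the recursion of \cite{BFN25}, derandomized as in \cite{Chan}, with the choice of targets used in \cite{Vaughn}. We prove it in full, in the form that we need.

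\paragraph{Sketch of the lower bound.}
We build a staircase whose diagonal sumsets are large and fall in one common box. The sumsets below the threshold are small, while those above it have no repeated sums at all. A product that meets several diagonal steps must then pay for them separately. Hashing dyadic intervals keeps the numbers in the construction short.

\paragraph{Paper organization.}
Section~\ref{sec:trunc} treats truncated sumsets, and Section~\ref{sec:subset} derives the main theorem. The lower bound is in Section~\ref{sec:lower}. Section~\ref{sec:recover} explains how to report subsets, and Section~\ref{sec:apps} gives applications.

\section{The algorithm for truncated sumsets}
\label{sec:trunc}

\subsection{Notations.}

We write $\IY{x}{y}$ for the set of integers from $x$ to $y$, and $A\oplus B=\{a+b\mid a\in A,\ b\in B\}$. The \emph{diameter} of a set $A$ is $\max A-\min A$. A subset of a multiset is a choice of occurrences, and $\sigma(W)$ is the sum of $W$. We let $\Sums{u}{S}=\{\sigma(W)\mid W\subseteq S\}\cap\IY{0}{u}$. Logarithms are binary, $u\ge2$, and $\Ot$ hides factors polynomial in $\log u$. The model is the word RAM with $\Theta(\log u)$-bit words. All algorithms are deterministic.

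\begin{lemma}[\cite{BFN22}]
\label{lem:sparse}
Consider two nonzero polynomials of degree $O(u)$ with nonnegative integer coefficients bounded by $u^{O(1)}$, given as lists of terms. If their product has $k$ terms, then it can be computed in $\Ot(k)$ time. In particular, for nonempty sets $A,B$ of nonnegative integers of size $O(u)$ each, one can compute $A\oplus B$ in $\Ot(|A\oplus B|)$ time.
\end{lemma}

\subsection{From truncated sumsets to staircases.}

Let $C$ be a finite set of integers. A \emph{staircase in $C$} is a sequence of \emph{steps} $(A_1,B_1),\dots,(A_L,B_L)$, each a pair of nonempty finite sets of integers, such that for some $\ell\ge1$:
\begin{enumerate}
\item[(S1)] every $A_i$ and every $B_i$ has diameter less than $\ell$;
\item[(S2)] for $i\ne j$, the distance between $A_i$ and $A_j$ is at least $2\ell$, and so is the distance between $B_i$ and $B_j$;
\item[(S3)] $A_i\oplus B_j\subseteq C$ whenever $i\le j$.
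\end{enumerate}
Its \emph{cost} is $\sum_j|A_j\oplus B_j|$. Deleting steps, or replacing sets by nonempty subsets, leaves a staircase in $C$. The \emph{mirror image} $(B_L,A_L),\dots,(B_1,A_1)$ is a staircase in $C$ of the same cost.

The following is the usual decomposition of a comparison by the first differing bit, which is also used in \cite{Vaughn}.

\begin{lemma}
\label{lem:partition}
Let $A,B\subseteq\IY{0}{u}$ and $C=(A\oplus B)\cap\IY{0}{u}$. In $\Ot(|A|+|B|)$ time one can find $O(\log u)$ staircases in $C$, each of cost $O(u)$, such that the products $A_j\times B_j$ of their steps partition $\{(a,b)\in A\times B\mid a+b\le u\}$.
\end{lemma}
\begin{proof}
Put $\bar b=u+1-b$, so that $a+b\le u$ if and only if $a<\bar b$. For a power of two $\ell\le u+1$ and an integer $k\ge0$, let
\[
A_{\ell,k}=\{a\in A\mid\lfloor a/\ell\rfloor=2k\},\qquad
B_{\ell,k}=\{b\in B\mid\lfloor\bar b/\ell\rfloor=2k+1\}.
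\]
Every pair in $A_{\ell,k}\times B_{\ell,k}$ has $a<\bar b$. Conversely, a pair with $a<\bar b$ lies in exactly one such product, namely the one given by the highest bit in which $a$ and $\bar b$ differ.

Fix $\ell$ and the parity of $k$, and list the pairs $(A_{\ell,k},B_{\ell,k})$ with both sets nonempty, by increasing $k$. Property (S1) is clear, and (S2) holds because the values of $k$ differ by at least two. If $a\in A_{\ell,k}$, $b\in B_{\ell,k'}$ and $k\le k'$, then $a<(2k+1)\ell\le\bar b$, which gives (S3). There are at most $(u+1)/\ell$ steps, each with a sumset of size less than $2\ell$. For each $\ell$, the steps are found by sorting.
\end{proof}

\subsection{Trimming a staircase.}

We need Petridis's lemma. It is usually stated for a set that minimizes the ratio $|T\oplus Y|/|Y|$. His proof gives the following known form, and we repeat it.

\begin{lemma}[\cite{Petridis}]
\label{lem:petridis}
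Let $T,Y$ be finite sets of integers and let $K>0$. Suppose that
\begin{equation}
\label{eq:tight}
|T\oplus Y|-|T\oplus W|\le K\,(|Y|-|W|)\qquad\text{for all }W\subseteq Y.
\end{equation}
Then $|T\oplus Y\oplus Z|\le K\,|Y\oplus Z|$ for every finite set of integers $Z$.
\end{lemma}
\begin{proof}
We use induction on $|Z|$, the empty set being trivial. Let $Z=Z'\cup\{z\}$ with $z\notin Z'$, and let $W=\{y\in Y\mid y+z\in Y\oplus Z'\}$. Then $|Y\oplus Z|=|Y\oplus Z'|+|Y|-|W|$. Since $T\oplus W\oplus\{z\}\subseteq T\oplus Y\oplus Z'$, we get
\[
|T\oplus Y\oplus Z|\le|T\oplus Y\oplus Z'|+|T\oplus Y|-|T\oplus W|\le K|Y\oplus Z'|+K(|Y|-|W|).\qedhere
\]
\end{proof}

The next lemma is the main new step. It shows that most elements of $B_j$ lie in a set satisfying \eqref{eq:tight} that uses only the blocks from $B_j$ onward.

\begin{lemma}
\label{lem:chain}
Let $B_1,\dots,B_m$ be disjoint finite sets of integers, and put $U_j=B_j\cup\dots\cup B_m$. For every finite set of integers $T$ and every $K>0$, there are sets $Y_j\subseteq U_j$ that satisfy \eqref{eq:tight}, and such that
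\[
\sum_{j=1}^m|B_j\setminus Y_j|\le\frac{|T\oplus U_1|}{K}.
\]
\end{lemma}
\begin{proof}
Put $U_{m+1}=\emptyset$. For $1\le j\le m+1$, define
\[
\psi_j=\min_{Y\subseteq U_j}\bigl(|T\oplus Y|+K\,|U_j\setminus Y|\bigr),
\]
and let $Y_j$ attain the minimum. Comparing $Y_j$ with a subset $W\subseteq Y_j$ gives \eqref{eq:tight}. For $j\le m$, the set $Y_j\setminus B_j$ is a candidate for $\psi_{j+1}$, and so
\[
\psi_{j+1}\le|T\oplus Y_j|+K\,|U_{j+1}\setminus Y_j|=\psi_j-K\,|B_j\setminus Y_j|.
\]
Sum over $j$, and use $\psi_{m+1}=0$ and $\psi_1\le|T\oplus U_1|$.
\end{proof}

Until the end of Theorem~\ref{thm:cost}, we fix a nonempty set $C$ and write $s=|C|$ and $\lambda=2+\log s$.

\begin{lemma}
\label{lem:trim}
For every staircase $(A_j,B_j)_{j=1}^L$ in $C$ and every $K\ge1$, there are sets $E_j\subseteq B_j$ with
\[
\sum_j|E_j|\le\frac{\lambda s}{K}
\qquad\text{and}\qquad
\sum_j|A_j\oplus(B_j\setminus E_j)|\le\lambda Ks.
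\]
\end{lemma}
\begin{proof}
The sets $B_j$ are disjoint, and a point of $A_1$ translates all of them into $C$. Hence $L\le s$. Put $E_1=\emptyset$, so that the first step contributes at most $s$ to the second sum. The other indices fall into $\lceil\log L\rceil\le\lambda-1$ groups $J=\IY{t+1}{\min\{2t,L\}}$, one for each power of two $t<L$.

Fix a group $J$, and let $T$ consist of one point from each of $A_1,\dots,A_t$. By (S3), $T\oplus B_j\subseteq C$ for all $j\in J$. Apply Lemma~\ref{lem:chain} to $T$ and the sets $B_j$ with $j\in J$, and put $E_j=B_j\setminus Y_j$. Then $\sum_{j\in J}|E_j|\le s/K$.

Now let $j\in J$. The set $Y_j$ uses only blocks of index at least $j$, so $Y_j\oplus A_j\subseteq C$ by (S3). Lemma~\ref{lem:petridis} gives
\[
|T\oplus Y_j\oplus A_j|\le K\,|Y_j\oplus A_j|\le Ks.
\]
The set $D_j=A_j\oplus(B_j\setminus E_j)$ is contained in $Y_j\oplus A_j$. By (S1) it is empty or has diameter less than $2\ell$. By (S2), its $t$ translates by the points of $T$ are therefore disjoint. It follows that $t\,|D_j|\le Ks$. As $|J|\le t$, we obtain $\sum_{j\in J}|D_j|\le Ks$. Adding up the groups proves both bounds.
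\end{proof}

\subsection{The cost of a staircase.}

\begin{corollary}
\label{cor:alpha}
A staircase in $C$ with $|A_j|\le\alpha$ for all $j$ has cost at most $2\lambda s\sqrt\alpha$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:trim} with $K=\sqrt\alpha$, and use $|A_j\oplus E_j|\le\alpha|E_j|$.
\end{proof}

\begin{theorem}
\thmlabelplaceholder
\end{theorem}

\end{document}
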